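\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\BB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\HH}{\mathrm H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Real Arrangements, Complex Arrangements\\ and the Euler Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To every class $e\in\HH^2(K;\Z)$ of a finite $2$-dimensional flag complex $K$ we associate an arrangement of $3$-spheres in $S^5$ whose intersection lattice depends only on $K$. Up to homeomorphism, this arrangement comes from
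\begin{itemize}
\item[(a)] a real $2$-arrangement in $\R^6$, exactly if $e$ is the Euler class of a flat plane bundle,
\item[(b)] a complex arrangement in $\C^3$, exactly if $e$ is torsion.
\end{itemize}
Case (b) occurs exactly if the complement is formal, and exactly if its fundamental group is that of some smooth complex variety. For surfaces, the condition in (a) is Milnor's inequality.

It follows that Ziegler's sign patterns do not account for the difference between real and complex arrangements. A $2$-arrangement can share with a complex arrangement its lattice, its signs, its cohomology algebra, its singularity link and the topology of all subarrangements up to any given size, and still have a fundamental group that belongs to no smooth complex variety.
\end{abstract}

\section{Introduction}

A \emph{$2$-arrangement} [GM] is a finite set of linear subspaces $H_a\subset\R^{2d}$ of codimension $2$, all of whose intersections have even dimension. We assume $\bigcap H_a=\{0\}$ and write $H_a=\ker y_a$ with a real-linear map $y_a:\R^{2d}\to\C$. The basic examples are the arrangements of complex hyperplanes.

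The \emph{singularity link} is $D=S^{2d-1}\cap\bigcup H_a$. The \emph{complement} $C=S^{2d-1}\setminus D$ is a deformation retract of $\R^{2d}\setminus\bigcup H_a$. Let $\omega_a$ be the class of $\frac1{2\pi}\,d\arg y_a$.

Ziegler [Z] compared the two kinds of arrangements in order to isolate what a complex structure contributes to the topology. For cohomology the answer is a pattern of signs.

\begin{theorem}[{[BZ], [Z, Thm.~4.1]}]\label{known}
The algebra $\HH^*(C;\Z)$ is the exterior algebra on the classes $\omega_a$, modulo one relation for each circuit $\{a_0,\dots,a_k\}$. If $\sum_j M_jy_{a_j}=0$ with $M_j\in\GL_2(\R)$, then this relation is
\[
\sum_{j=0}^k(-1)^j\,\mathrm{sign}(\det M_j)\ \omega_{a_0}\wedge\dots\wedge\widehat{\omega_{a_j}}\wedge\dots\wedge\omega_{a_k}=0 .
\]
\end{theorem}

We say that a $2$-arrangement has \emph{complex signs} if the $y_a$ can be chosen so that all real determinants $\det(y_{a_1},\dots,y_{a_d})$ are non-negative. By Cramer's rule the $\det M_j$ of a circuit then have a common sign, and $\HH^*(C;\Z)$ is the algebra of Orlik \& Solomon [OS].

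Ziegler asked whether the cohomology algebra determines the homotopy type of $C$, and he stated that $C$ is always formal, as it is for complex arrangements [Br]. Matei \& Suciu [MS] answered the question in the negative, and Dimca, Papadima \& Suciu [DPS, Sect.~8] found a non-formal complement. Their examples lie in $\R^4$ and do not have complex signs. Rybnikov [Ry] showed that complex arrangements with the same lattice can have different fundamental groups, but by formality this difference vanishes rationally. So the possibility remained that, in rational homotopy theory, the signs are all that separates real from complex arrangements.

We show that there is a second obstruction, and that it is an Euler class. On a large family of arrangements it decides both real and complex realizability.

Let $K$ be a finite simplicial complex of dimension $2$ that is \emph{flag}: any set of pairwise adjacent vertices is a face. Let $\widehat K$ be the graph obtained from the $1$-skeleton by joining a new vertex $\infty$ to all others. We abbreviate the edge $i\infty$ to $i$. The $3$-cycles of $\widehat K$ will be called \emph{triples}. They are
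\[
\{i,j,ij\}\ \text{ for the edges of }K,\qquad \{ij,jk,ik\}\ \text{ for the triangles of }K .
\]
Let $L_K$ be the geometric lattice of rank $3$ whose points are the edges of $\widehat K$, and whose lines with more than two points are the triples. Call $e\in\HH^2(K;\Z)$ \emph{flat} if it is the Euler class of a flat $\GL_2^+(\R)$-bundle over $K$.

\begin{theorem}\label{main}
For every $e\in\HH^2(K;\Z)$ there is an arrangement $\cS(e)$ of smooth $3$-spheres in $S^5$ with intersection lattice $L_K$, such that its union $D(e)$, its complement $C(e)$ and the group $\pi(e)=\pi_1(C(e))$ have the following properties.
\begin{itemize}
\item[(i)] The pair $(S^5,D(e))$ is homeomorphic to that of a $2$-arrangement if and only if $e$ is flat. In this case $\cS(e)$ can be taken to be cut out by a $2$-arrangement $\BB(e)$ with complex signs.
\item[(ii)] The following are equivalent:
\begin{itemize}
\item[--] $e$ is torsion,
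\item[--] $(S^5,D(e))$ is homeomorphic to the pair of a complex arrangement,
\item[--] $C(e)$ is formal,
\item[--] $\pi(e)$ is $1$-formal,
\item[--] $\pi(e)$ is the fundamental group of a smooth complex algebraic variety.
\end{itemize}
\item[(iii)] If the maximal $3$-step nilpotent quotients of $\pi(e)$ and $\pi(e')$ are isomorphic, then some automorphism of $\HH^2(K;\Z)$ takes $2e$ to $2e'$.
\end{itemize}
\end{theorem}

Milnor [Mi] proved that an oriented plane bundle over a closed oriented surface of genus $q\ge1$ has a flat structure if and only if its Euler number satisfies $|e|\le q-1$. This gives the following complete picture for surfaces.

\begin{corollary}\label{surface}
Let $K$ be a flag triangulation of such a surface, so that $e$ is an integer. The groups $\pi(0),\pi(1),\pi(2),\dots$ are pairwise non-isomorphic. Up to homeomorphism, $\cS(e)$ is complex exactly for $e=0$, and real linear exactly for $|e|\le q-1$.
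\end{corollary}

For $q\ge2$ the two ranges differ, and none of the invariants studied in [Z] by means of the lattice, the signs or the singularity link can see the difference.

\begin{theorem}\label{pair}
For every $N$ there are a complex arrangement $\BB$ in $\C^3$ and a $2$-arrangement $\BB'$ in $\R^6$ with complex signs such that
\begin{itemize}
\item[--] they have the same intersection lattice and the same cohomology algebra,
\item[--] their singularity links are homeomorphic,
\item[--] corresponding subarrangements with at most $N$ members are ambient isotopic in $S^5$,
\end{itemize}
but the group of $\BB'$ is not $1$-formal and is not the fundamental group of a smooth complex variety.

Moreover, there is a constant $c>0$ such that for infinitely many $n$, at least $2^{cn}$ $2$-arrangements of $n$ subspaces share the lattice, signs and singularity link of one complex arrangement, while their groups have pairwise non-isomorphic Malcev Lie algebras.
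\end{theorem}

Several ingredients have precedents. Encoding a group representation in subspaces $x_i=gx_j$ is the idea of Dowling geometries; see K\"uhne \& Yashfe [KY] for matrix coefficients. Configurations built from surfaces appear in Fomin \& Pylyavskyy [FP], and over division rings in Izosimov [I]. Our subspaces are placed close to one another as in the cablings of [MS]. Our linking invariant is an integer-valued relative of the roots of unity attached to complex arrangements in [AFG] and [Gu]. Non-linear arrangements were studied by Ruberman \& Starkston [RS], and Sugawara [Sg] obtained infinitely many homotopy types among them by knotting a component. The point here is to decide which examples are \emph{linear}.

Section 2 constructs $\cS(e)$. Section 3 treats the invariants that do not depend on $e$. In Section 4 we recover $e$ from linking numbers and prove Theorem \ref{main}(i). In Section 5 we find $e$ in the fundamental group and finish the proofs.

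\section{Examples}

Let $G=\GL_2^+(\R)$ act on $\C=\R^2$. Its universal cover $\widetilde G$ is diffeomorphic to $\R^4$. Let $\zeta^s\in\widetilde G$, $s\in\R$, be the one-parameter group that covers the rotations by $2\pi s$. The central element $\zeta=\zeta^1$ generates the kernel of $\widetilde G\to G$.

Label the vertices of $K$ by distinct integers. Edges $ij$ and triangles $ijk$ are always written in increasing order. For each vertex choose a complex linear form $l_i$ on $\C^3$, so that any three forms are independent, and put $l_\infty=0$. For distinct vertices $a,b$ let $p_{ab}\in\C\mathrm P^2$ be the point $l_a=l_b=0$.

A \emph{gain system} on $K$ consists of smooth maps $g_{ij}:\C\mathrm P^2\to G$, one for each edge, which are constant near every point $p_{ab}$ and satisfy
\[
g_{ij}\,g_{jk}=g_{ik}\quad\text{at the point }p_{ij},\text{ for every triangle }ijk .
\]
Since $\C\mathrm P^2$ is simply connected, the maps lift to $\widetilde G$. Define an integral $2$-cochain $c$ by
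\begin{equation}\label{euler}
\tilde g_{ij}\,\tilde g_{jk}=\zeta^{c(ijk)}\,\tilde g_{ik}\quad\text{at }p_{ij}.
\end{equation}
Other lifts change $c$ by a coboundary. We call $[c]\in\HH^2(K;\Z)$ the \emph{Euler class} of the system.

Constant gain systems are the transition data of flat $G$-bundles, and for them \eqref{euler} is the usual description of the Euler class [Mi]. The sign convention does not matter, since reversing the orientation of a flat bundle negates its class. So the flat classes are exactly the classes of constant systems.

\begin{lemma}\label{gains}
For any finite complex $K$ of dimension at most $2$, flag or not:
\begin{itemize}
\item[(a)] every class in $\HH^2(K;\Z)$ is the Euler class of a gain system;
\item[(b)] every torsion class is the Euler class of a constant system of rotations;
\item[(c)] two systems with the same class are joined by a smooth path of gain systems, all constant on fixed neighborhoods of the points $p_{ab}$.
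\end{itemize}
\end{lemma}

\begin{proof}
Take bump functions $\chi_{ab}$ with small disjoint supports, equal to $1$ near $p_{ab}$. We regard \eqref{euler} as prescribing the value $\tilde g_{ik}(p_{ij})$. Distinct triangles prescribe distinct values. A value of $\tilde g_{ab}$ is prescribed only at points $p_{ab'}$ with $a<b'<b$, so no value on the left side of \eqref{euler} is prescribed.

For (a), given $c$, put $\tilde g_{ik}=\zeta^{-\sum_jc(ijk)\chi_{ij}}$, with the sum over the triangles $ijk$.

For (b), write $c$ as the coboundary of a real cochain $u$ and put $\tilde g_{ij}=\zeta^{u(ij)}$.

For (c), choose lifts of the two systems with the same cochain $c$, identify $\widetilde G$ with $\R^4$, and interpolate linearly. For each triangle add to $\tilde g_{ik}$ the product of $\chi_{ij}$ with the vector that restores \eqref{euler}. These vectors depend smoothly on the parameter and vanish at both ends.
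\end{proof}

For a gain system $g$ and $t>0$ define functions $S^5\to\C$, indexed by the edges of $\widehat K$:
\begin{equation}\label{y}
y_i(v)=l_i(v),\qquad y_{ij}(v)=l_i(v)-t^{\,j-i}\,g_{ij}([v])\,l_j(v).
\end{equation}
We first study the linear maps obtained by freezing the gains.

\begin{lemma}\label{linear}
Replace the $g_{ij}$ in \eqref{y} by arbitrary constants $h_{ij}$ from a compact subset of $G$. The following hold for small $t$, uniformly in $h$.
\begin{itemize}
\item[(a)] If $A,A',A''$ are distinct and do not form a triple, then $\det(y_A,y_{A'},y_{A''})>0$.
\item[(b)] For $A\ne A'$ the map $(y_A,y_{A'})$ has rank $4$. As $t\to0$ its kernel tends to a complex line $p_{ab}$, where $a,b$ depend only on $A,A'$. If $A,A'$ both lie in $\{i,j,ij\}$ or both lie in $\{ij,jk,ik\}$, this line is $p_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases the given edges form a forest $F$ in $\widehat K$. Root each tree at its largest vertex, counting $\infty$ as largest, and let $r(a)$ be the root belonging to $a$. Put $h_{i\infty}=1$. Since $F$ has no cycle, there are $f_a\in G$, in a fixed compact set, with $h_{ij}=f_if_j^{-1}$ on all edges of $F$. With $x_a=t^af_a^{-1}l_a$ and $x_\infty=0$ we get
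\[
y_{ij}=t^{-i}f_i\,(x_i-x_j)\qquad(ij\in F).
\]
The differences $x_i-x_j$ along the edges of $F$ are related by a unimodular integer matrix to the differences $x_a-x_{r(a)}$, where $a$ runs over the non-root vertices. Such a matrix has real determinant $1$ on $\C^{|F|}$. Hence $(y_A)_{A\in F}$ arises, by a transformation of positive determinant, from
\[
\bigl(l_a-t^{\,r(a)-a}f_af_{r(a)}^{-1}\,l_{r(a)}\bigr)_{a\text{ not a root}},
\]
where the second term is absent if $r(a)=\infty$. As $t\to0$ this tends to the surjective complex-linear map $(l_a)_a$. Both claims follow.
\end{proof}

Now let $g$ be a gain system and put $S_A=y_A^{-1}(0)\subset S^5$. Choose disjoint open balls $U_{ab}\ni p_{ab}$ on which $g$ is constant, and let $t$ be small. Each $y_A$ is $C^1$-close to some $l_i$, so $0$ is a regular value and $S_A$ is a smooth $3$-sphere.

At a point $v\in S^5$ we may apply Lemma \ref{linear} with $h=g([v])$. By (a), three spheres that do not form a triple have no common point. By (b), $S_A\cap S_{A'}$ lies over the ball $U_{ab}$. There all functions \eqref{y} are linear, so by (b) again the two spheres meet transversally in a great circle. Over $U_{ij}$ we have
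\[
y_i=y_{ij}+t^{\,j-i}g_{ij}\,y_j,\qquad y_{ik}=y_{ij}+t^{\,j-i}g_{ij}\,y_{jk},
\]
for edges and triangles respectively. So the spheres of a triple share one circle, and the intersection lattice is $L_K$.

These identities also give a \emph{local model}. Near any point of an intersection circle there is a submersion $(u,u')$ to $\C^2$ such that the spheres through the point are $u=0$, $u'=0$ and, for a triple, $u+u'=0$. Each of these functions is the corresponding $y_A$, multiplied by a constant element of $G$.

\begin{proposition}\label{isotopy}
Up to ambient isotopy, the labeled arrangement $(S_A)$ for small $t$ depends only on the Euler class $e$ of $g$.
\end{proposition}

\begin{proof}
By Lemma \ref{gains}(c), two choices are joined by a family $(g^s,t^s)$ to which the preceding discussion applies throughout: first decrease $t$, then move $g$, then increase $t$. Near each point of $[0,1]\times S^5$ there is a vector field $\partial_s+\xi$, with $\xi$ tangent to $S^5$, that is tangent to the trace of every sphere. Indeed, near a point on one sphere choose it to annihilate $y_A$, and near a point on a circle choose it to annihilate $u$ and $u'$. Patch these fields by a partition of unity and integrate.
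\end{proof}

We denote this arrangement by $\cS(e)$. If $e$ is flat we take $g$ constant. Then the $y_A$ are linear, and by Lemma \ref{linear} their kernels form a $2$-arrangement $\BB(e)$ with complex signs. If $e$ is torsion, we can take the $g_{ij}$ to be rotations, and $\BB(e)$ is a complex arrangement.

\begin{example}
Let $K$ be a flag triangulation of a closed oriented hyperbolic surface of genus $q\ge2$. For real forms $l_i$, the trivial gain system gives the complexified real arrangement
\[
\BB:\qquad l_i=0,\qquad l_i=t^{\,j-i}\,l_j .
\]
Now lift the holonomy of the hyperbolic metric to $\mathrm{SL}_2(\R)$, and let $g_{ij}$ be the resulting transition matrices. This flat bundle has Euler number $\pm(q-1)$, and it gives the $2$-arrangement
\[
\BB':\qquad l_i=0,\qquad l_i=t^{\,j-i}\,g_{ij}\,l_j .
\]
We will see that these form a pair as in Theorem \ref{pair}, as soon as $K$ has more than $N$ edges.
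\end{example}

\section{Links and cohomology}

By Theorem \ref{known}, all the arrangements $\BB(e)$ for a given $K$ have the same cohomology algebra, with the same generators $\omega_A$. The singularity link does not distinguish them either. The gluing step below follows [Z, Thm.~3.1].

\begin{proposition}\label{links}
For every $e$ the space $D(e)$ is homeomorphic to $D(0)$.
\end{proposition}

\begin{proof}
Fix an edge $A$ of $\widehat K$. Let $K_A$ consist of the $1$-skeleton of $K$ and those triangles that have $A$ as an edge. Each of these triangles has an edge lying in no other, so $\HH^2(K_A;\Z)=0$. By Lemma \ref{gains}(c), $g$ is joined to the trivial system by a path of gain systems on $K_A$.

Along this path, for small $t$, any two spheres meet transversally in a great circle. Two circles $S_A\cap S_{A'}$ and $S_A\cap S_{A''}$ coincide if $\{A,A',A''\}$ is a triple, and they are disjoint otherwise, by Lemma \ref{linear}(a). So we obtain a diffeomorphism $f_A$ from the sphere $S_A$ of $\cS(e)$ to that of $\cS(0)$, which takes each circle to the corresponding one. Every circle stays close to a Hopf fiber and inherits an orientation from it. The map $f_A$ preserves these orientations.

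Now fix an orientation-preserving diffeomorphism between each two corresponding circles. By isotopy extension, each $f_A$ can be altered near the circles so that it restricts to the fixed maps. Then the $f_A$ glue to a homeomorphism.
\end{proof}

\begin{proposition}\label{deletion}
Let $K$ be a connected closed surface. After deleting any one sphere $S_{ij}$, the arrangements $\cS(e)$ and $\cS(0)$ are ambient isotopic.
\end{proposition}

\begin{proof}
Remove from $K$ the edge $ij$ and its two triangles. The resulting complex $K'$ is flag. It is a surface minus an open disc, so $\HH^2(K';\Z)=0$. The two deletions are the arrangements of two gain systems on $K'$, and Proposition \ref{isotopy} applies.
\end{proof}

\section{Linking numbers}

The class $\omega_A\in\HH^1(S^5\setminus S_A;\Z)$ of $\frac1{2\pi}\,d\arg y_A$ measures linking with $S_A$. For an edge $ij$ of $K$ consider the quotient of complex numbers
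\[
\varphi_{ij}=\frac{l_i}{t^{\,j-i}g_{ij}\,l_j}:\ S^5\setminus(S_i\cup S_j)\longrightarrow\C^* .
\]
Since $g_{ij}$ lifts to the contractible space $\widetilde G$, this map represents $\alpha_{ij}=\omega_i-\omega_j$. Its fiber over $1$ is $S_{ij}^\circ=S_{ij}\setminus(S_i\cup S_j)$, a $3$-sphere minus a circle. Thus $S_{ij}^\circ$ is connected and $\alpha_{ij}$ vanishes on it.

For a triangle $\tau=ijk$ let $S_\tau=S_{ij}\cap S_{jk}\cap S_{ik}$. This circle misses all spheres $S_a$ of vertices. Choose a base point $v_0\in C(e)$, a path $\sigma_{ij}$ from $v_0$ to a point that lies on $S_{ij}$ only, and a path $\sigma_\tau$ from $v_0$ to $S_\tau$. All paths are to run in $C(e)$ except for their endpoints.

If $ij$ is an edge of $\tau$, follow $\sigma_\tau$, then any path in $S^\circ_{ij}$, then $\sigma_{ij}$ backwards. Let $n_{ij}(\tau)$ be the value of $\alpha_{ij}$ on this loop. Define a $2$-cochain by
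\[
\lambda(\tau)=n_{ik}(\tau)-n_{ij}(\tau)-n_{jk}(\tau)\qquad(\tau=ijk).
\]
Note that $\lambda$ depends only on the spheres, the classes $\omega_i$ and the paths.

\begin{proposition}\label{linking}
For every choice of paths, $[\lambda]=e$.
\end{proposition}

\begin{proof}
The group $\widetilde G$ acts on the universal cover of $\C^*$, and $\zeta$ increases the argument by $2\pi$. Lift each $l_i(v_0)$ to this cover. Let $\sigma$ be one of our paths that ends on $S^\circ_{ij}$, and continue the lifts along $\sigma$. At the endpoint,
\[
\tilde l_i=\zeta^{\nu_{ij}(\sigma)}\,t^{\,j-i}\,\tilde g_{ij}\,\tilde l_j
\]
for an integer $\nu_{ij}(\sigma)$. The function $\arg\tilde l_i-\arg(\tilde g_{ij}\tilde l_j)$ is a branch of $\arg\varphi_{ij}$ along $\sigma$. Its initial value does not depend on $\sigma$, and its final value is $2\pi\nu_{ij}(\sigma)$. Therefore $n_{ij}(\tau)=\nu_{ij}(\sigma_\tau)-\nu_{ij}(\sigma_{ij})$.

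The endpoint of $\sigma_\tau$ lies over $U_{ij}$, where \eqref{euler} holds. This gives $\nu_{ik}(\sigma_\tau)=\nu_{ij}(\sigma_\tau)+\nu_{jk}(\sigma_\tau)+c(\tau)$. Hence $\lambda-c$ is the coboundary of $ij\mapsto\nu_{ij}(\sigma_{ij})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For flat $e$ we have constructed $\BB(e)$. Conversely, suppose a homeomorphism of $S^5$ takes $D(e)$ to the link of a $2$-arrangement. In both spaces, local homology identifies the points on exactly one sphere, and the closures of the components of this set are the spheres. So we may identify each $S_A$ with the unit sphere of a subspace $H_A\subset\R^6$.

Choose real-linear maps $x_i:\R^6\to\C$ with kernel $H_i$. After complex conjugation, if necessary, $x_i$ represents the given class $\omega_i$. The three subspaces $H_i,H_j,H_{ij}$ meet pairwise in one and the same plane. Hence $H_{ij}=\{x_i=h_{ij}x_j\}$ for some $h_{ij}\in\GL_2(\R)$.

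On $S^\circ_{ij}$ the class $\omega_j$ is non-zero, since $x_j$ maps $H_{ij}$ onto $\C$, and $\omega_i=\mathrm{sign}(\det h_{ij})\,\omega_j$ there. As $\alpha_{ij}$ vanishes on $S_{ij}^\circ$, we get $h_{ij}\in G$.

For a triangle $\tau=ijk$, the circle $S_\tau$ spans a plane on which $h_{ij}h_{jk}x_k=x_i=h_{ik}x_k$. Since $S_\tau$ misses $S_k$, the map $x_k$ takes this plane onto $\C$. Thus $h_{ij}h_{jk}=h_{ik}$, and $h$ is a constant gain system.

The proof of Proposition \ref{linking}, with $x_i$, $h_{ij}$ and $1$ in place of $l_i$, $g_{ij}$ and $t$, shows that $[\lambda]$ is the Euler class of $h$. So $e$ is flat.
\end{proof}

\section{Fundamental groups}

An abstract isomorphism of groups need not respect meridians, so Proposition \ref{linking} does not yet distinguish complements. Following Rybnikov [Ry], we pass to the maximal $3$-step nilpotent quotient of $\pi=\pi(e)$. There $\lambda$ will appear as the defect in the five-term relation that underlies the functional equation of the dilogarithm.

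Let $\F$ be $\Q$ or $\C$, let $\fn$ be the Malcev Lie algebra of that quotient over $\F$, and let $\log:\pi\to\fn$ be the canonical map. Commuting elements have commuting logarithms. We identify $(\fn/[\fn,\fn])^*$ with $V=\HH^1(C(e);\F)$. By Alexander duality the meridians $\mu_A$ form a basis of $\HH_1(C(e);\Z)$, dual to the $\omega_A$.

For $b\in\fn^*$ put $db(X,Y)=b([X,Y])$. We call such a $2$-form \emph{exact}, and $b$ a \emph{primitive} of it. Note that $db=0$ means $b\in V$. A \emph{pencil} is a $2$-dimensional subspace $P=\langle\alpha,\beta\rangle$ of $V$ for which $\alpha\wedge\beta$ is exact. A primitive $b$ of $\alpha\wedge\beta$ is \emph{good} if $\eta\wedge b$ is exact for all $\eta\in P$.

Pencils arise from maps to $\C\setminus\{0,1\}$. The group of this space is free on meridians $m_0,m_1$ of $0$ and $1$. Let $\alpha_0,\beta_0$ be the dual classes. Its $3$-step Lie algebra has the basis
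\[
X=\log m_0,\quad Y=\log m_1,\quad [X,Y],\quad [X,[X,Y]],\quad [Y,[X,Y]].
\]
The coefficient $b_0$ of $[X,Y]$ is a primitive of $\alpha_0\wedge\beta_0$. It is good, since the last two coefficients are primitives of $\alpha_0\wedge b_0$ and $\beta_0\wedge b_0$. By the Campbell--Hausdorff formula $b_0\circ\log$ takes values in $\frac12\Z$, and
\begin{equation}\label{conj}
b_0\bigl(\log(\gamma m_1\gamma^{-1})\bigr)=\alpha_0(\gamma).
\end{equation}
So every map $C(e)\to\C\setminus\{0,1\}$ that is injective on $\HH^1$ yields a pencil, a bivector and a good primitive, by pulling back $\langle\alpha_0,\beta_0\rangle$, $\alpha_0\wedge\beta_0$ and $b_0$.

Write $\langle\!\langle a,b,c\rangle\!\rangle=(a-c)\wedge(b-c)=a\wedge b+b\wedge c+c\wedge a$. The map $\varphi_{ij}$ yields a pencil $P_{ij}$, with bivector
\[
\rho_{ij}=\langle\!\langle\omega_i,\omega_{ij},\omega_j\rangle\!\rangle
\]
and primitive $b_{ij}$. Here we choose $m_1$ to be the image of the meridian of $S_{ij}$ that is reached along $\sigma_{ij}$.

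For a triangle $\tau=ijk$ let $C_\tau\supset C(e)$ be the complement of the six spheres of its vertices and edges. By Proposition \ref{isotopy}, applied to the complex $\tau$, an isotopy takes these spheres to the complex arrangement
\[
x_ix_jx_k(x_i-x_j)(x_j-x_k)(x_i-x_k)=0,\qquad x_a=t^al_a .
\]
So $C_\tau$ has two further maps to $\C\setminus\{0,1\}$,
\[
\psi_\tau=\frac{x_i-x_j}{x_i-x_k},\qquad \psi'_\tau=\frac{x_k}{x_j}\,\psi_\tau .
\]
They yield pencils $P_\tau,P'_\tau$ with primitives $b_\tau,b'_\tau$ and bivectors
\[
\rho_\tau=\langle\!\langle\omega_{ij},\omega_{jk},\omega_{ik}\rangle\!\rangle,\qquad
\rho'_\tau=\langle\!\langle\omega_k+\omega_{ij},\ \omega_i+\omega_{jk},\ \omega_j+\omega_{ik}\rangle\!\rangle .
\]
Expanding, we find the five-term relation
\begin{equation}\label{five}
\rho_{ik}-\rho_{ij}-\rho_{jk}+\rho_\tau-\rho'_\tau=0 .
\end{equation}

Part (a) of the next lemma is the known description of resonance for graphic arrangements [SS]. We include a proof that applies to our spheres.

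\begin{lemma}\label{pencils}
\begin{itemize}
\item[(a)] The only pencils are the $P_{ij}$, $P_\tau$ and $P'_\tau$.
\item[(b)] Two good primitives of the same non-zero bivector in $\Lambda^2P$ differ by an element of $P$.
\item[(c)] Up to scalars, the relations \eqref{five} are the only linear relations among the bivectors of pencils that have exactly five non-zero terms.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\langle\alpha,\beta\rangle$ be a pencil, and put $v_A=(\alpha(\mu_A),\beta(\mu_A))\in\F^2$. An exact form vanishes on commuting pairs. If $A,A'$ lie in no common triple, then suitable meridians of them commute, so $v_A,v_{A'}$ are dependent. For a triple $\{A,A',A''\}$, the group of the local model has a central element of class $\mu_A+\mu_{A'}+\mu_{A''}$. So the sum of the three vectors has zero determinant with each of them. This proves:
\begin{itemize}
\item[$(*)$] if $v_A,v_{A'}$ are independent, then $A,A'$ lie in a triple whose three vectors sum to zero.
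\end{itemize}
In particular, disjoint edges of $\widehat K$ have dependent vectors.

Since the $v_A$ span $\F^2$, there is a $3$-cycle $abc$ in $\widehat K$ whose vectors are pairwise independent and sum to zero. If all other vectors vanish, the pencil is some $P_{ij}$ or $P_\tau$.

Any other non-zero vector is independent of at least two of the three. So its edge meets two sides of $abc$, and we may call it $ad$, with a new vertex $d$. Then $v_{ad}$ is a multiple of $v_{bc}$. By $(*)$, $bd$ and $cd$ are edges, with $v_{bd}=-v_{ad}-v_{ab}$ and $v_{cd}=-v_{ad}-v_{ac}$. As $v_{bd}$ is a multiple of $v_{ac}$, we obtain
\[
v_{ad}=v_{bc},\qquad v_{bd}=v_{ac},\qquad v_{cd}=v_{ab}.
\]
A seventh non-zero vector would give in the same way a vertex $d'\ne d$ with $v_{ad'}=v_{bc}$. This is impossible, because $ad'$ and $bd$ are disjoint. Finally, since $K$ is flag and $2$-dimensional, $\{a,b,c,d\}$ consists of $\infty$ and a triangle $\tau$. The pencil is $P'_\tau$.

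(b) The difference $h$ lies in $V$, and $\eta\wedge h$ is exact for all $\eta\in P$. If $h\notin P$, this gives infinitely many pencils, contrary to (a).

(c) The $\rho_{ij}$ and $\rho_\tau$ are independent, since no $\omega_A\wedge\omega_{A'}$ occurs in two of them. So every relation is a combination of the relations \eqref{five}. A combination of two of these has at least eight terms, and a combination of $s\ge3$ of them has at least $2s$ terms.
\end{proof}

By (c), the triangles of $K$ can be recognized in $\fn$, as the \emph{quintuples} of pencils that support a five-term relation. For a quintuple $\tau$ let $R_\tau\subset\bigoplus_{P\in\tau}\Lambda^2P$ be the line of relations, and let $T_\tau=\sum_{P\in\tau}P$. Define
\[
W=\mathrm{coker}\Bigl(\ \bigoplus_P\Hom(\Lambda^2P,P)\longrightarrow\bigoplus_\tau\Hom(R_\tau,T_\tau)\Bigr),
\]
where $(f_P)$ is sent to the maps $r\mapsto\sum_Pf_P(r_P)$. For each pencil choose a linear map $b_P:\Lambda^2P\to\fn^*$ that assigns good primitives, and let $w$ be given by the maps
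\[
r\longmapsto\sum_{P\in\tau}b_P(r_P)\qquad(r\in R_\tau).
\]

\begin{theorem}\label{w}
This defines an element $w\in W$ that does not depend on the choices, so the pair $(W,w)$ is natural under isomorphisms of Lie algebras. There is an isomorphism $W\cong\HH^2(K;\F)$ that takes $w$ to the image of $e$.
\end{theorem}

\begin{proof}
The space $T_\tau$ consists of the combinations of the six classes $\omega_A$ of $\tau$ whose coefficients sum to zero. Let $r_\tau\in R_\tau$ be the relation \eqref{five}. With the primitives constructed above, $r_\tau$ is sent to
\[
h_\tau=b_{ik}-b_{ij}-b_{jk}+b_\tau-b'_\tau .
\]
All five maps are defined on $C_\tau$, and \eqref{five} holds there. So $h_\tau$ comes from $\HH^1(C_\tau;\F)$. The Hopf fiber of the complex model is central in $\pi_1(C_\tau)$, and its class is the sum of the six meridians. Each of the five maps sends it to $1$, since a non-abelian subgroup of a free group has trivial center. Thus $h_\tau\in T_\tau$. By Lemma \ref{pencils}(b), any other choice of good primitives also gives values in $T_\tau$, and the same class $w$.

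Next let $z_\tau\in\pi$ be the following loop. Go along $\sigma_\tau$ to a point $(u_0,u_0')$ of a small disc transversal to $S_\tau$, run through the circle $\{(su_0,su_0'):|s|=1\}$ of the local model, and return. Its homology class is $\mu_{ij}+\mu_{jk}+\mu_{ik}$.

Evaluation on $z_\tau$ maps $T_\tau$ onto $\F$, with kernel $P_\tau+P'_\tau$. These two pencils belong to no other quintuple. So $f\mapsto f(r_\tau)(z_\tau)$ identifies $\bigoplus_\tau\Hom(R_\tau,T_\tau)$, modulo their contributions, with the $2$-cochains of $K$. The edge pencils contribute the coboundaries of the cochains $ij\mapsto-f_{P_{ij}}(\rho_{ij})(\mu_{ij})$, and these cochains are arbitrary. Hence $W\cong\HH^2(K;\F)$, and $w$ corresponds to the cochain $\tau\mapsto h_\tau(\log z_\tau)$.

It remains to compute this cochain. The local models vary continuously during the isotopy of the six spheres. So the isotopy takes $z_\tau$, up to free homotopy, to a loop of the same kind in the complex model. On such a loop $\psi_\tau$ is constant. Since $x_k/x_j=1$ on the circle $S_\tau$, the map $\psi'_\tau$ is arbitrarily close to the same constant. Both images of $z_\tau$ are therefore trivial, and $b_\tau(\log z_\tau)=b'_\tau(\log z_\tau)=0$.

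On the other hand, $\varphi_{ij}$ maps the small circle of $z_\tau$ to a small loop that winds once around $1$. So it maps $z_\tau$ to $\gamma m_1\gamma^{-1}$, where $\gamma$ is homotopic in $\C^*$ to $\varphi_{ij}(\sigma_\tau)\varphi_{ij}(\sigma_{ij})^{-1}$. By \eqref{conj}, $b_{ij}(\log z_\tau)=n_{ij}(\tau)$. The same holds for the other two edges. Hence $h_\tau(\log z_\tau)=\lambda(\tau)$, and Proposition \ref{linking} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Take $\F=\Q$. The nilpotent quotient determines the lattice $\HH^1(C(e);\Z)\subset V$ and the subset $\log\pi\subset\fn$. Define $W_\Z$ like $W$, with each $P$ and $T_\tau$ replaced by its set of integral classes and with integral relations.

Our bivectors generate the exterior squares of these lattices. Evaluation on $z_\tau$ maps the integral part of $T_\tau$ onto $\Z$, and its kernel is the sum of the integral parts of $P_\tau$ and $P'_\tau$. So the argument above gives $W_\Z\cong\HH^2(K;\Z)$.

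For generating bivectors, admit only good primitives $b$ with $2b(\log\pi)\subset\Z$. Our primitives are of this kind, and for any two of them $2b-2b'$ is an integral class in $P$. So the maps $r\mapsto2\sum b_P(r_P)$ give a canonical element of $W_\Z$. It corresponds to $[2\lambda]=2e$. An isomorphism of the nilpotent quotients induces an isomorphism of the groups $W_\Z$ that preserves this element.
\end{proof}

\begin{proposition}\label{graded}
If $\fn$, for $\F=\C$, has a Lie algebra grading by positive integers, then $e$ is torsion.
\end{proposition}

\begin{proof}
The grading defines an action of $\C^*$ on $\fn$. By pull-back it acts on $V$, with positive weights. Since $\C^*$ is connected and there are finitely many pencils, it preserves each pencil.

Fix a triangle $\tau=ijk$. Its six meridians are linear forms on the $5$-dimensional space $T_\tau$. Their kernels are invariant, because
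\[
\ker\mu_{ik}=P_{ij}+P_{jk},\qquad\ker\mu_k=P_{ij}+P_\tau ,
\]
and similarly for the others. So the six forms are eigenvectors. Their only linear relation is that their sum vanishes, which forces a common eigenvalue.

Hence $s\in\C^*$ acts on $T_\tau$ by a scalar $s^a$ with $a>0$. It acts on $R_\tau$ by $s^{2a}$, and on $\Hom(R_\tau,T_\tau)$ by $s^{-a}$. So $W$ has no non-zero invariant vector. But $w$ is invariant by Theorem \ref{w}. Therefore $e$ vanishes in $\HH^2(K;\C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If $e$ is torsion, then $\cS(e)$ is complex by Section 2. The complement of a complex arrangement is a smooth variety, and it is formal by Brieskorn's theorem [Br].

The group of a formal space is $1$-formal [Su]. This means that its Malcev Lie algebra is the completion of a quadratic Lie algebra, so $\fn$ is positively graded.

For the group of a smooth complex variety, Morgan [Mo, Sect.~9] showed that the Lie algebras of the lower central series quotients carry mixed Hodge structures with negative weights, and that over $\C$ the weight filtration is split by a Lie algebra grading. Changing signs, we again have a positive grading of $\fn$. In both cases $e$ is torsion by Proposition \ref{graded}.
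\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
Let $\Sigma$ be a flag triangulation of the surface of genus $2$ with more than $N$ edges, for instance an iterated barycentric subdivision. By Milnor's theorem $e=1$ is flat. Put $\BB=\BB(0)$, taken with trivial gains, and $\BB'=\BB(1)$. A subarrangement with at most $N$ members omits the subspace of some edge. So the first assertion follows from Theorem \ref{known}, Propositions \ref{links} and \ref{deletion}, and Theorem \ref{main}(ii).

For the second assertion, mark two disjoint edges of $\Sigma$. Form a chain $K$ of copies $\Sigma_1,\dots,\Sigma_m$, gluing the second marked edge of each copy to the first marked edge of the next. Then $K$ is flag, $\HH^2(K;\Z)=\Z^m$, and the number $n$ of subspaces is linear in $m$. Flat bundles on the copies can be glued, so every $e\in\{0,1\}^m$ is flat. All the arrangements $\BB(e)$ have the lattice, signs and singularity link of the complex arrangement $\BB(0)$.

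Call two quintuples adjacent if they share a pencil that lies in no third quintuple. The connected components of this relation are the surfaces $\Sigma_s$, and two components share a pencil exactly if they are consecutive. If in $W$ we kill the summands of all quintuples outside $\Sigma_s$, we obtain $\HH^2(\Sigma_s;\Q)$, and $w$ maps to $e_s$. Thus $\fn$ determines the sequence $e\in\{0,1\}^m$ up to reversal. This gives at least $2^{m-1}$ different Malcev Lie algebras.
\end{proof}

The complex and the real case are two parts of one phenomenon. If $e\neq0$ has odd order, then by Theorem \ref{main}(iii) the complex arrangements $\BB(e)$ and $\BB(0)$ form a pair of the kind discovered by Rybnikov. Such pairs cannot differ rationally, which reflects the fact that flat complex line bundles have torsion Euler classes. Flat real plane bundles are subject to no such restriction.

Our classification concerns the arrangements $\cS(e)$. We do not know whether a $2$-arrangement with complex signs and an arbitrary lattice must be formal once the Lie algebra $\fn$ is positively graded. Nor do we know the smallest number of subspaces in a non-formal $2$-arrangement with complex signs.

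\end{document}
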